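\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tube}{tube}
\DeclareMathOperator{\dist}{dist}
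\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\begin{center}
\LARGE Suprema of Heterogeneous Gaussian Related Fields
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give two-sided estimates for the supremum of a Gaussian related field $f=F\circ y$, where $y=(y_1,\dots,y_K)$ is any continuous centered Gaussian field on a compact space. The components may be dependent and differently distributed, and the constants depend neither on the field nor on the parameter space. The first result is a minimax theorem: a concave $F$ can be replaced by a deterministic tangent plane at each point, at a cost no larger than the fluctuation of $y$ at one point. In particular, the expected max-min of a Gaussian array with $K$ columns and variances at most one is within $\sqrt{2\log 2K}$ of the expected maximum of suitably weighted row averages. From this we extend the Fernique--Talagrand majorizing measure theorem to every Lipschitz $F$. For isotropic fields, and more generally for fields invariant under a transitive compact group, we obtain a kinematic formula for the excursion probability itself, in the form of matching bounds that hold at every level. Up to universal factors and a tube of radius $O(\sqrt K)$, the probability of hitting a closed set $\calK$ is $\exp(-\inf_\calK\calI)$, for a convex function $\calI$ computed from maxima of real valued Gaussian fields. The range of such a field is close to a deterministic convex body.
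\end{abstract}

\section{Random fields and their suprema}
\label{intro}

Much of the geometric theory of random fields was developed in order to approximate the excursion probability
\begin{equation}
\label{eq:excursion}
\PP\Big(\sup_{t\in M}f(t)\geq u\Big)=\PP\big(M\cap y^{-1}\calK\neq\emptyset\big),\qquad f=F\circ y,\quad \calK=F^{-1}[u,\infty),
\end{equation}
where $y:M\to\real^K$ is Gaussian. When $f$ is itself Gaussian there is also a metric theory, which gives the order of the supremum for every field. This paper supplies such a theory for general $F$. We first recall what the two approaches provide.

\subsection{Kinematic formulae and excursion probabilities}

The Gaussian kinematic formula (GKF) of \cite{Taylor06} computes the mean Euler characteristic of $M\cap y^{-1}\calK$ for smooth, independent and identically distributed components; see also \cite{RFG}. \cite{PTV} allow the components to have different second spectral moments $\lambda_1,\dots,\lambda_K$. With $D=\diag(\lambda_1,\dots,\lambda_K)$, their formula reads
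\begin{equation}
\label{eq:gkf}
\E[\chi(M\cap y^{-1}\calK)]=\sum_j(2\pi)^{-j/2}\calL_j(M)\,\calM_j^{D}(\calK).
\end{equation}
Here the $\calL_j$ are Lipschitz--Killing curvatures (LKCs), and the $\calM_j^D$ come from the Gaussian volume of tubes around $\calK$ built with the ellipsoid $B_D=\{z:z^TD^{-1}z\leq1\}$.

For Gaussian $f$, the mean Euler characteristic approximates \eqref{eq:excursion} very well as $u\to\infty$ \citep{TTA}. \cite{PTV} ask whether this persists for heterogeneous fields. Other work on \eqref{eq:excursion} has concentrated on the \emph{conjunction} $F(x)=\min_kx_k$ of \cite{WF}. Logarithmic asymptotics were found by \cite{DKMR}, and exact asymptotics, under assumptions on the local behavior of the covariance, by \cite{DHJT} and \cite{DHW}. In these asymptotic results the field is fixed and the level tends to infinity. They do not locate the median of $\sup f$, or a quantile of fixed order, when the resolution of the field or the dimension of $M$ is large.

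\subsection{Suprema of Gaussian processes}

For a real valued Gaussian process, the theorems of \cite{Fernique} and \cite{Tal87} express the expected supremum, up to a universal factor, through a majorizing measure on $M$. Convex functions $F$ can be brought into the real valued theory, because they are suprema of affine functions. For the conjunction one faces a maximum of minima. The comparison inequality of \cite{Gordon} relates two such quantities when their covariances are suitably ordered, but does not evaluate either of them. We are not aware of an earlier two-sided estimate valid for all covariances, even for the conjunction of two fields.

\subsection{Extension to Gaussian related fields}

Let $(X_{ik})$, $i\leq N$, $k\leq K$, be a centered Gaussian array with variances at most one. A minimum is bounded by any weighted average, so each deterministic choice of probability vectors $v_1,\dots,v_N$ bounds $\max_i\min_kX_{ik}$ by the maximum of a Gaussian vector. The simplest case of our first theorem says that the best such bound is nearly exact:
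\begin{equation}
\label{eq:array}
0\leq\min_{v_1,\dots,v_N}\E\max_i\sum_kv_{ik}X_{ik}-\E\max_i\min_kX_{ik}\leq\sqrt{2\log 2K}.
\end{equation}
Both terms can be of order $\sqrt{\log N}$, while the error does not depend on $N$. Deterministic weights were used by \cite{DKMR} to obtain the logarithmic rate as $u\to\infty$. Inequality \eqref{eq:array} shows that they also capture the bulk of the distribution.

A version of \eqref{eq:array} for hitting probabilities leads to a majorizing measure theorem for all Lipschitz $F$. For isotropic fields, the model case of \cite{PTV}, there is a sharper answer. Put
\begin{equation}
\label{eq:rate}
\Lambda(v)=\log\E\exp\Big(\max_{t\in M}\ip{v}{y(t)}\Big),\qquad \calI(z)=\sup_{v\in\real^K}\big(\ip vz-\Lambda(v)\big),
\end{equation}
and $\calI_F(u)=\inf\{\calI(z):F(z)\geq u\}$. If $\Cov y(t)=I_K$, then for every $1$-Lipschitz $F$ and every $u\in\real$ we prove
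\begin{equation}
\label{eq:levels}
\tfrac19\,e^{-\calI_F(u+2\sqrt K)}\leq\PP\Big(\sup_{t\in M}f(t)\geq u\Big)\leq3\,e^{-\calI_F(u-36\sqrt K)}.
\end{equation}
As in \eqref{eq:gkf}, the field and the function $F$ enter separately.

The proofs use the fact that a Gaussian field, conditioned on a sample from its Gibbs measure, has a log-concave density with respect to its original law. This idea is not ours. It is the key step in the solution of Talagrand's convexity problem by \cite{HST}, and Lemma \ref{selection} below is a variant of their Proposition 3.3. In combination with a transitive symmetry it is used for spin glasses by \cite{CHI}, who credit the log-concavity to Aronow and Lopatto. We add three steps: an optimization of the Gibbs measure over the tangent planes of $F$, chaining with conditional variances, and a maximal inequality over the directions $v$ in \eqref{eq:rate}.

\subsection{Outline of the paper}

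The results are stated in Section \ref{main}. Section \ref{LC} collects the facts about log-concavity that we need. Section \ref{MM} proves the minimax theorem, and Section \ref{chaining} deduces the majorizing measure theorem from it. Section \ref{invariant} treats invariant fields. In Section \ref{application} we find the limiting range of heterogeneous isotropic fields on high dimensional spheres, and determine when it is the ellipsoid $B_D$.

\section{Suprema of heterogeneous Gaussian related fields}
\label{main}

\subsection{Set up and assumptions}

Condition \ref{A} below is assumed throughout. The other two are assumed where stated.
\begin{enumerate}[label={\textnormal{\textbf{(\Alph*)}}},itemsep=2pt]
\item Continuity: $M$ is a compact metric space, possibly finite, and $y:M\to\real^K$ is a centered Gaussian field with continuous paths on a complete probability space. We write $\Sigma_t=\Cov y(t)$. \label{A}
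\item Normalization: $\Sigma_t\preceq I_K$ for all $t$. \label{B}
\item Invariance: a compact group acts continuously and transitively on $M$, the fields $y\circ g$ and $y$ have the same law for each $g$ in the group, and $\Sigma_t=I_K$. \label{C}
\end{enumerate}

\begin{remark}
Condition \ref{B} only fixes the scale. Condition \ref{C} covers isotropic fields on spheres and stationary fields on tori, with arbitrary spectra and cross-spectra, after a linear change of coordinates in the span of the values of $y$.
\end{remark}

We write $|\cdot|$ for the Euclidean norm, $\oplus$ for Minkowski addition, and $\tube(\calK,r)$ for the closed Euclidean $r$-neighborhood of $\calK$. Lipschitz constants refer to $|\cdot|$ unless another norm is named. The letter $L$ denotes a universal constant. For closed $\calK\subset\real^K$, the hitting probability is
$$p(\calK)=\PP\big(M\cap y^{-1}\calK\neq\emptyset\big).$$
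A family indexed by $t\in M$ is called \emph{simple} if it is a deterministic Borel function of $t$ with finitely many values. Half-spaces are closed, and $\real^K$ counts as one.

\subsection{Main results}

\begin{thm}
\emph{Minimax theorem:}
\label{minimax}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\|\cdot\|$ be a norm on $\real^K$ and $\omega=\sup_t\E\|y(t)\|$. Let $F=\max_{j\leq m}F_j$, where each $F_j$ is concave and $1$-Lipschitz for $\|\cdot\|$. Then
\begin{equation}
\label{eq:minimax}
\E\sup_tF(y(t))\leq\inf_\ell\,\E\sup_{t,j}\ell_{t,j}(y(t))\leq\E\sup_tF(y(t))+\omega,
\end{equation}
where the infimum is over simple families of affine functions $\ell_{t,j}\geq F_j$.
\item Assume \ref{B}. Let $\calK$ be the union of nonempty closed convex sets $\calK_1,\dots,\calK_m$, and let
$$p^*=\inf_H\,\PP\big(y(t)\in H_{t,j}\text{ for some }t,j\big),$$
where the infimum is over simple families of half-spaces $H_{t,j}\supset\calK_j$. Then for $0<s\leq1$,
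\begin{equation}
\label{eq:halfspaces}
p(\calK)\leq p^*\leq\tfrac43\,s^{-2K}\,p\big(\tube(\calK,2s\sqrt K)\big).
\end{equation}
\end{enumerate}
\end{thm}

The bounds do not depend on $m$, which is what gives access to arbitrary functions and targets. For conjunctions the tube can be removed. Let $\Delta$ be the set of probability vectors in $\real^K$.

\begin{corollary}
\emph{Conjunctions:}
\label{conjunction}
Inequality \eqref{eq:array} holds. Moreover, suppose that $\Sigma_t=I_K$ for all $t$, and put
$$q(u)=\inf_v\,\PP\Big(\sup_t\ip{v_t}{y(t)}\geq u\Big),$$
where the infimum is over simple families $v_t\in\Delta$. There is $c_K>0$, depending only on $K$, such that
$$c_K\,u^{-(K-1)}q(u)\leq\PP\Big(\sup_t\min_ky_k(t)\geq u\Big)\leq q(u),\qquad u\geq1.$$
\end{corollary}

Next we describe the supremum in terms of the covariance alone. The role of the canonical metric is played by the conditional variances
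$$d_v(t,t')^2=\Var\big(\ip v{y(t)}\,\big|\,y(t')\big),\qquad v\in\real^K.$$
For independent unit variance components with covariances $C_k$, this is $\sum_kv_k^2(1-C_k(t,t')^2)$. For a Borel probability measure $\mu$ on $M$, define
\begin{align*}
\calE_\mu(t,v)&=\int_0^\infty\sqrt{\log\frac1{\mu\{t':d_v(t,t')\leq\ep\}}}\;d\ep,\\
Z_\mu(t)&=\big\{z\in\real^K:\ \ip vz\leq\calE_\mu(t,v)+\sqrt K\,|v|\ \text{ for all }v\big\}.
\end{align*}
Each $Z_\mu(t)$ is a closed convex set containing the origin.

\begin{thm}
\emph{Majorizing measures for Gaussian related fields:}
\label{majorizing}
There is a universal constant $L$ such that the following hold under \ref{B}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $\mu$, with probability at least $3/4$ we have $y(t)\in L\,Z_\mu(t)$ for all $t$.
\item If $\calK$ is closed and $p(\tube(\calK,4\sqrt K))\leq1/8$, there is $\mu$ with $\calK\cap L^{-1}Z_\mu(t)=\emptyset$ for all $t$.
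\item For $1$-Lipschitz $F$ and $a>0$ put $\Gamma_a(F)=\inf_\mu\sup_t\sup_{z\in Z_\mu(t)}F(az)$. Then
\begin{equation}
\label{eq:mm}
\Gamma_{1/L}(F)-7\sqrt K\leq\E\sup_tF(y(t))\leq\Gamma_L(F)+1.
\end{equation}
\end{enumerate}
\end{thm}

If $F$ is positively homogeneous, as the conjunction is, then $\Gamma_a(F)=a\Gamma_1(F)$. The expected supremum is then determined up to a universal factor and an additive $O(\sqrt K)$.

Under invariance the dilation by $L$ disappears. With $\calI$ as in \eqref{eq:rate}, write $\calI(\calK)=\inf_\calK\calI$.

\begin{thm}
\emph{Kinematic formula for hitting probabilities:}
\label{kinematic}
Assume \ref{C}. For every closed $\calK\subset\real^K$ and $0<s\leq1$,
\begin{align}
p\big(\tube(\calK,2s\sqrt K)\big)&\geq\tfrac19\,s^{2K}\exp\big(-\calI(\calK)\big),\label{eq:lower}\\
p(\calK)&\leq3\,s^{-2K}\exp\big(-\calI(\tube(\calK,36s\sqrt K))\big).\label{eq:upper}
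\end{align}
In particular, \eqref{eq:levels} holds.
\end{thm}

\begin{proof}
The two estimates that we need are proved in Section \ref{invariant}. Lemma \ref{ball} is \eqref{eq:lower} for a single point, and the general case follows by optimizing over the points of $\calK$.

For \eqref{eq:upper}, put $\delta=36s\sqrt K$ and $h(v)=\max_t\ip v{y(t)}$. If $y(t)=x\in\calK$ for some $t$, then $h(v)\geq\ip vx$ for all $v$, so
$$\sup_v\big(h(v)-\Lambda(v)-\delta|v|\big)\geq\sup_v\min_{|w|\leq\delta}\big(\ip v{x+w}-\Lambda(v)\big)=\min_{|w|\leq\delta}\calI(x+w)\geq\calI(\tube(\calK,\delta)).$$
The equality is the classical minimax theorem, which applies because $\Lambda$ is convex. By Lemma \ref{maximal}, the exponential of the left side has mean at most $3s^{-2K}$. Markov's inequality gives \eqref{eq:upper}. Taking $s=1$ and superlevel sets of $F$ gives \eqref{eq:levels}.
\end{proof}

Let $Z$ be the compact convex set with support function $\E h(v)$. Since $\Lambda\geq\E h$ and $\Lambda(av)/a\to\E h(v)$ as $a\downarrow0$, it is the zero set of $\calI$. Our last theorem says that the field fills $Z$ and barely leaves it. Limit shapes for the convex hull of a weakly dependent Gaussian field were obtained by \cite{DP}.

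\begin{thm}
\emph{Convexity of the range:}
\label{range}
Assume \ref{C}. Let $\|\cdot\|$ be a norm on $\real^K$, with Hausdorff distance $d_H$, and let $\omega=\E\|y(t)\|$. Then
\begin{equation}
\label{eq:range}
\sup_{z\in Z}\,\E\min_t\|y(t)-z\|\leq\omega,\qquad\E\,d_H\big(\conv y(M),Z\big)\leq L\omega.
\end{equation}
Consequently, every $F$ that is $1$-Lipschitz for $\|\cdot\|$ satisfies
$$\max_ZF-\omega\leq\E\sup_tF(y(t))\leq\max_ZF+L\omega.$$
\end{thm}

\begin{remark}
The errors are already present when $M$ is a single point and $y$ is standard normal. There $F=-\|\cdot\|$ gives equality on the right of \eqref{eq:minimax}, and equality holds in the first part of \eqref{eq:range}. The same example shows that the power $u^{K-1}$ in Corollary \ref{conjunction} is optimal. It also shows that the order $\sqrt K$ is optimal in \eqref{eq:mm} and, for $s=1$, in \eqref{eq:lower} and \eqref{eq:upper}.
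\end{remark}

\begin{remark}
Without invariance the range need not be close to a convex set. Let $X$ be a real valued field with a large supremum, and take $y=(X,0)$ and $y=(0,X)$ on two copies of its parameter space. The range is contained in a cross. This example also shows that the weights in \eqref{eq:array} must depend on the row.
\end{remark}

\begin{remark}
Under \ref{C}, $\exp(\Lambda(v)-|v|^2/2)$ is the Wills functional of the set $\{\ip v{y(t)}:t\in M\}\subset L^2(\PP)$, in the Gaussian form studied by \cite{Vitale}. On a convex set this functional equals $\sum_j(2\pi)^{-j/2}\calL_j$. In this sense $\Lambda$ takes the place of the LKCs in \eqref{eq:gkf}.
\end{remark}

\section{Log-concavity at a selected point}
\label{LC}

Let $\calC(\Sigma)$ be the class of probability measures on $\real^K$ that have a log-concave density with respect to $N(0,\Sigma)$. If the law of $X$ is in $\calC(\Sigma)$ and $\xi\sim N(0,\Sigma)$, the inequality of \cite{Harge} states that
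\begin{equation}
\label{eq:harge}
\E\,\phi(X-\E X)\leq\E\,\phi(\xi)\quad\text{for every convex }\phi:\real^K\to\real.
\end{equation}
We also use three standard facts about a log-concave probability density $\rho$ on $\real^k$ with mean zero.
\begin{enumerate}[label=\textnormal{\textbf{(\arabic*)}},itemsep=2pt]
\item $\sup\rho\leq e^k\rho(0)$ \citep{Fradelizi}. \label{F1}
\item Every half-space containing the origin has mass at least $1/e$ (Gr\"unbaum's inequality; see \citealp[Section 5]{LV}). \label{F2}
\item If the covariance is $I_k$, then $\rho\geq c_k>0$ on the ball of radius $1/9$, where $c_k$ depends only on $k$ \citep[Theorem 5.14]{LV}. \label{F3}
\end{enumerate}

\begin{lemma}
\label{smallball}
Let the law of $X$ be in $\calC(\Sigma)$ with $\Sigma\preceq I_K$, and put $\bar X=X-\E X$. For $0<s\leq1$ and $v\in\real^K$,
\begin{equation}
\label{eq:smallball}
\PP\big(|\bar X|\leq2s\sqrt K\big)\geq\tfrac34s^{2K},\qquad\PP\big(|\bar X|\leq2s\sqrt K,\ \ip v{\bar X}\leq0\big)\geq\tfrac19s^{2K}.
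\end{equation}
If $\Sigma=I_K$, $e$ is a unit vector and $0<\delta\leq1$, then $\PP(\bar X\in B_{e,\delta})\geq c_K\delta^{K-1}$, where
$$B_{e,\delta}=\{re+w:\ 0\leq r\leq1,\ w\perp e,\ |w|\leq\delta\}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:harge}, $\E|\bar X|^2\leq K$. For $s=1$, \eqref{eq:smallball} follows from Markov's inequality, fact \ref{F2} and $1/e-1/4>1/9$. Let $\rho$ be the density of $\bar X$ on the range of $\Sigma$, which has dimension $k\leq K$. By log-concavity and fact \ref{F1},
$$\rho(sx)\geq\rho(0)^{1-s}\rho(x)^s\geq e^{-k(1-s)}\rho(x)\geq s^k\rho(x).$$
Hence $\PP(\bar X\in sA)\geq s^{2k}\PP(\bar X\in A)$ for every Borel set $A$, which gives \eqref{eq:smallball} for all $s$.

For the last claim, $S=\Cov X$ is nonsingular, and $S\preceq I_K$ by \eqref{eq:harge}. Let $\Pi$ be the orthogonal projection onto $e^\perp$. As $\Pi S^{1/2}$ is a contraction of rank $K-1$, the symmetric set
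$$\{x:\ |x|\leq1/9,\ |\Pi S^{1/2}x|\leq\delta\}$$
has volume at least $c_K\delta^{K-1}$. The map $S^{1/2}$ sends half of it into $B_{e,\delta}$. Now apply fact \ref{F3} to $S^{-1/2}\bar X$.
\end{proof}

The next lemma produces members of $\calC(\Sigma_t)$. Here and below, integrability and differentiation under the expectation are justified by the finiteness of all exponential moments of $\sup_t|y(t)|$.

\begin{lemma}
\label{prekopa}
Let $\psi$ be a convex Lipschitz function on $C(M,\real^K)$, and fix $t\in M$ and $v\in\real^K$. Under the probability measure whose density with respect to $\PP$ is proportional to $\exp(\ip v{y(t)}-\psi(y))$, the law of $y(t)$ belongs to $\calC(\Sigma_t)$.
\end{lemma}

\begin{proof}
By Gaussian regression, $y=Ry(t)+y^\circ$, where $R:\real^K\to C(M,\real^K)$ is linear and $y^\circ$ is a continuous Gaussian field independent of $y(t)$. The new law of $y(t)$ has density proportional to
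$$x\mapsto e^{\ip vx}\,\E\exp\big(-\psi(Rx+y^\circ)\big)$$
with respect to $N(0,\Sigma_t)$. Expand $y^\circ=\sum_i\xi_i\varphi_i$, with independent standard normal $\xi_i$ and almost sure uniform convergence. If $y^\circ$ is replaced by a partial sum, the displayed function is log-concave, since marginals of log-concave functions are log-concave \citep{Prekopa}. The partial sums are conditional expectations of $y^\circ$, so their norms have uniformly bounded exponential moments. The functions therefore converge pointwise, and the limit is log-concave.
\end{proof}

\section{Deterministic tangent planes}
\label{MM}

We choose the affine functions in Theorem \ref{minimax} by minimizing a smoothed maximum. At the minimum, each of them touches $F_j$ exactly at the mean value of the field, given that its index is selected.

\begin{lemma}
\emph{Selection:}
\label{selection}
Let $F_1,\dots,F_m$ be concave Lipschitz functions on $\real^K$, and let $\ep>0$. There are a simple family of affine functions $\ell_{t,j}\geq F_j$ and, on an extension of the probability space, a random pair $(\tau,J)\in M\times\{1,\dots,m\}$ with finitely many values, such that:
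\begin{enumerate}[label=\textnormal{(\alph*)}]
\item given $(\tau,J)$, the law of $y(\tau)$ belongs to $\calC(\Sigma_\tau)$;
\item with $\zeta=\E[y(\tau)\mid\tau,J]$, we have $\E\sup_{t,j}\ell_{t,j}(y(t))\leq\E F_J(\zeta)+\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a common Lipschitz constant of the $F_j$. The affine majorants $x\mapsto\ip vx+b$ of $F_j$ form a nonempty closed convex set $\calA_j$, on which $|v|\leq c$ and $b\geq F_j(0)$. By continuity of $y$, there are a finite set $N\subset M$ and a Borel map $\pi:M\to N$ with
$$c\,\E\sup_t|y(t)-y(\pi(t))|\leq\ep/2.$$
Choose $\beta>0$ with $\beta^{-1}\log(m|N|)\leq\ep/2$. For $\ell=(\ell_{t,j})_{t\in N,\,j\leq m}$ with $\ell_{t,j}\in\calA_j$, put
$$S_\ell(y)=\frac1\beta\log\sum_{t\in N}\sum_{j\leq m}\exp\big(\beta\,\ell_{t,j}(y(t))\big).$$
The function $\ell\mapsto\E S_\ell(y)$ is continuous and is at least the largest intercept. It therefore attains its minimum. Fix a minimizer $\ell$ and, given $y$, draw $(\tau,J)$ with probabilities
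$$w_{t,j}=\exp\big(\beta\,\ell_{t,j}(y(t))-\beta S_\ell(y)\big).$$
Given $(\tau,J)=(t,j)$, the law of $y$ has density proportional to $w_{t,j}$. Since $S_\ell$ is convex and Lipschitz in $y$, Lemma \ref{prekopa} gives (a).

Let $\zeta_{t,j}$ be the value of $\zeta$ on $\{(\tau,J)=(t,j)\}$. Move $\ell_{t,j}$ along the segment towards another $\ell'\in\calA_j$, keeping the other functions fixed. By minimality the initial derivative of $\E S_\ell$ is nonnegative:
$$0\leq\E\big[w_{t,j}\,(\ell'-\ell_{t,j})(y(t))\big]=\E[w_{t,j}]\;(\ell'-\ell_{t,j})(\zeta_{t,j}).$$
As $F_j$ is concave, we may take $\ell'$ with $\ell'(\zeta_{t,j})=F_j(\zeta_{t,j})$. It follows that $\ell_{t,j}(\zeta_{t,j})=F_j(\zeta_{t,j})$, and so
$$\E\sum_{t,j}w_{t,j}\,\ell_{t,j}(y(t))=\E\,\ell_{\tau,J}(\zeta)=\E F_J(\zeta).$$
On the other hand,
$$\max_{t\in N,\,j}\ell_{t,j}(y(t))\leq S_\ell(y)=\sum_{t,j}w_{t,j}\,\ell_{t,j}(y(t))+\frac1\beta\sum_{t,j}w_{t,j}\log\frac1{w_{t,j}},$$
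and the last term is at most $\ep/2$. The simple family $(\ell_{\pi(t),j})_{t\in M}$ thus satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
The first inequality in each part is immediate.

(i) In Lemma \ref{selection} we have $F_J(\zeta)\leq F(y(\tau))+\|y(\tau)-\zeta\|$. By (a) and \eqref{eq:harge}, $\E\|y(\tau)-\zeta\|\leq\omega$. Insert this in (b) and let $\ep\to0$.

(ii) For compact $B\subset\real^K$, let $\kappa(B)$ be the infimum of $\PP(X-\E X\in B)$ over all $X$ with law in $\bigcup_t\calC(\Sigma_t)$. We show that
\begin{equation}
\label{eq:kappa}
\kappa(B)\,p^*\leq p(\calK\oplus B).
\end{equation}
By \eqref{eq:smallball}, this gives \eqref{eq:halfspaces} when $B$ is the ball of radius $2s\sqrt K$.

Apply Lemma \ref{selection} to $F_0=0$ and $F_j=1-n\dist(\cdot,\calK_j)$, $1\leq j\leq m$. For $j\geq1$, the set $H_{t,j}=\{\ell_{t,j}\geq1\}$ is a half-space containing $\calK_j$. Since $\ell_{t,0}\geq0$, the variable $\sup_{t,j}\ell_{t,j}(y(t))$ is nonnegative, and it is at least one if some $y(t)\in H_{t,j}$. Hence
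$$p^*-\ep\leq\E F_J(\zeta)\leq\PP\big(\dist(\zeta,\calK)\leq1/n\big).$$
The last event is determined by $(\tau,J)$. Given $(\tau,J)$, we have $y(\tau)\in\zeta+B$ with probability at least $\kappa(B)$. Therefore
$$\kappa(B)(p^*-\ep)\leq p\big(\tube(\calK\oplus B,1/n)\big).$$
Let $\ep\to0$ and $n\to\infty$. As $y(M)$ is compact and $\calK\oplus B$ is closed, \eqref{eq:kappa} follows.
\end{proof}

To remove the tube for conjunctions we need to shift the level slightly. The following is a standard anti-concentration argument, in the spirit of \cite{Nazarov}. Let $\Psi$ be the standard normal tail function.

\begin{lemma}
\label{shift}
Let $X_1,\dots,X_N$ be centered and jointly Gaussian, with variances $\sigma_i^2\in[1/K,1]$. For $u\geq1$,
$$\PP\Big(\max_iX_i\geq u+1/u\Big)\geq e^{-8K}\,\PP\Big(\max_iX_i\geq u-1/u\Big).$$
\end{lemma}

\begin{proof}
Put $\xi_i=X_i/\sigma_i$, $b_i=(u-1/u)/\sigma_i\in[0,u\sqrt K]$, $a=2\sqrt K/u$ and $Y=\max_i(\xi_i-b_i)$. It suffices to show that $\PP(Y\geq a)\geq e^{-8K}\PP(Y\geq0)$.

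Fix $i$, and condition on the residuals of the $\xi_j$ after regression on $\xi_i$. The regression coefficients are at most one. Hence the event that $i$ is the first index attaining $Y$ has, up to a null set, the form $\{\xi_i\geq\theta\}$ with $\theta\in[-\infty,\infty]$. Its intersections with $\{Y\geq a\}$ and $\{Y\geq0\}$ have conditional probabilities $\Psi(\max(b_i+a,\theta))$ and $\Psi(\max(b_i,\theta))$. The first is at least $\Psi(b_i+a)/\Psi(b_i)$ times the second. Since $-(\log\Psi)'(x)\leq x+1$ for $x\geq0$, this ratio is at least $e^{-a(b_i+a+1)}\geq e^{-8K}$. Take expectations and sum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conjunction}]
The affine majorants of $\min_kx_k$ are the functions $\ip vx+b$ with $v\in\Delta$ and $b\geq0$. Thus \eqref{eq:array} is \eqref{eq:minimax} for the maximum norm, for which $\omega\leq\sqrt{2\log2K}$.

The upper bound by $q(u)$ is immediate. For the lower bound take $\calK=[u+1/u,\infty)^K$. Every half-space containing $\calK$ contains one of the form $\{x:\ip vx\geq u+1/u\}$ with $v\in\Delta$. For a simple family $v_t\in\Delta$, the field $\ip{v_t}{y(t)}$ has variances in $[1/K,1]$, and its supremum can be taken over a fixed countable set. Applying Lemma \ref{shift} along finite subsets of this set gives $p^*\geq e^{-8K}q(u)$. With $e=K^{-1/2}(1,\dots,1)$ we have $\calK\oplus B_{e,1/u}\subset[u,\infty)^K$. The claim follows from \eqref{eq:kappa} and the last part of Lemma \ref{smallball}.
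\end{proof}

\section{Majorizing measures}
\label{chaining}

Let $\calH\subset L^2(\PP)$ be the closed span of the variables $y_k(t)$, and let $B(x,\ep)$ denote its closed balls. We use the theorem of \cite{Fernique} and \cite{Tal87} in the following form; see also \citet[Chapters 11 and 12]{LT} and \citet[Chapters 2 and 3]{Tal21}. There is a universal $L_0\geq1$ such that, for every nonempty bounded $T\subset\calH$ and every Borel probability measure $\nu$ on $\calH$,
\begin{equation}
\label{eq:fernique}
\E\sup_{x\in T}x\leq L_0\sup_{x\in T}\int_0^{\diam T}\sqrt{\log\frac1{\nu(B(x,\ep))}}\,d\ep,
\end{equation}
while some $\nu$ carried by a countable subset of $T$ satisfies
\begin{equation}
\label{eq:talagrand}
\sup_{x\in T}\int_0^\infty\sqrt{\log\frac1{\nu(B(x,\ep))}}\,d\ep\leq L_0\,\E\sup_{x\in T}x.
\end{equation}

Define $A_t:\real^K\to\calH$ by $A_tv=\ip v{y(t)}$, and let $V_t$ be its range. Then
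\begin{equation}
\label{eq:subspace}
d_v(t,t')=\dist(A_tv,V_{t'}).
\end{equation}
This identity lets us pass between measures on $M$ and measures on $\calH$.

\begin{proof}[Proof of Theorem \ref{majorizing}]
(i) Let $U_t=A_t\Sigma_t^{-1/2}$, using the pseudo-inverse. It is a contraction, it is Borel in $t$, and it maps the unit ball of $\real^K$ onto the unit ball of $V_t$. Let $\nu_t$ be the image under $U_t$ of the uniform distribution on the ball of radius $2$, and put $\nu=\int\nu_t\,\mu(dt)$.

Let $|v|=1$ and $0<\ep\leq1$. By \ref{B}, $x=A_tv$ has norm at most one. If $d_v(t,t')\leq\ep$, the projection $x'$ of $x$ onto $V_{t'}$ lies within $\ep$ of $x$, and $\nu_{t'}(B(x',\ep))\geq(\ep/2)^K$. Hence
$$\nu(B(x,2\ep))\geq(\ep/2)^K\,\mu\{t':d_v(t,t')\leq\ep\}.$$
Since $\int_0^1\sqrt{\log(2/\ep)}\,d\ep\leq3/2$, we obtain
$$\int_0^2\sqrt{\log\frac1{\nu(B(x,\ep))}}\,d\ep\leq3\big(\calE_\mu(t,v)+\sqrt K\big).$$
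For integers $n\geq1$, let $T_n$ be the set of $A_tv$ with $|v|=1$ and $\calE_\mu(t,v)+\sqrt K\leq n$. By \eqref{eq:fernique}, $\E\sup_{T_n}x\leq3L_0n$. By Gaussian concentration,
$$\PP\Big(\sup_{T_n}x>(3L_0+2)n\Big)\leq e^{-2n^2},$$
and these probabilities sum to less than $1/4$. Outside the union of these events,
$$\ip v{y(t)}\leq2(3L_0+2)\big(\calE_\mu(t,v)+\sqrt K\big)$$
for all $t$ and all unit vectors $v$. As $\calE_\mu(t,\cdot)$ is positively homogeneous, this is (i) with $L=2(3L_0+2)$.

(ii) Since $y(M)$ is bounded, for large $R$ the compact set
$$\calK'=\{z\in\calK:|z|\leq R\}\cup\{z:|z|=R\}$$
satisfies $p(\tube(\calK',4\sqrt K))\leq1/6$. A convex set that contains the origin and misses $\calK'$ also misses $\calK$, so it is enough to treat $\calK'$.

Cover $\calK'$ by finitely many balls of radius $\sqrt K$ with centers in $\calK'$, and let $\calK_1,\dots,\calK_m$ be the concentric closed balls of radius $2\sqrt K$. For these balls, \eqref{eq:halfspaces} with $s=1$ gives $p^*\leq2/9$. So there is a simple family $H_{t,j}\supset\calK_j$ with
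$$\PP\big(y(t)\in H_{t,j}\text{ for some }t,j\big)\leq1/4.$$
Because $y(t)$ is symmetric, no $H_{t,j}$ contains the origin. We may therefore write $H_{t,j}=\{z:\ip{v_{t,j}}z\geq1\}$.

Let $T=\{A_tv_{t,j}:t\in M,\ j\leq m\}$. Then $\PP(\sup_Tx\leq1)\geq3/4$. This forces every element of $T$ to have standard deviation at most $3/2$, and concentration about the median gives $\E\sup_Tx\leq3$. Take $\nu$ as in \eqref{eq:talagrand}. To each atom $x'$ of $\nu$ assign a point $t'$ with $x'\in V_{t'}$, and let $\mu$ be the image of $\nu$. By \eqref{eq:subspace},
$$\mu\{t':d_v(t,t')\leq\ep\}\geq\nu(B(A_tv,\ep)),$$
and so $\calE_\mu(t,v_{t,j})\leq3L_0$ for all $t$ and $j$.

Now let $z\in\calK'$ and $t\in M$. The ball of radius $\sqrt K$ about $z$ lies in some $\calK_j$, hence in $H_{t,j}$. For $v=v_{t,j}$ this gives
$$\ip vz\geq1+\sqrt K\,|v|>L^{-1}\big(\calE_\mu(t,v)+\sqrt K\,|v|\big).$$
Thus $z\notin L^{-1}Z_\mu(t)$.

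(iii) Let $W=\sup_tF(y(t))$. By \ref{B}, $W$ is $1$-Lipschitz along Cameron--Martin shifts of $y$. Each tail of $W-\E W$ at distance $r$ therefore has probability at most $e^{-r^2/2}$. By (i), for every $\mu$ we have $W\leq\sup_t\sup_{z\in Z_\mu(t)}F(Lz)$ with probability at least $3/4>e^{-1/2}$. This proves the upper bound. For the lower bound let $\calK=\{F\geq\E W+3+4\sqrt K\}$. Then
$$p\big(\tube(\calK,4\sqrt K)\big)\leq\PP(W\geq\E W+3)<1/8,$$
and (ii) gives $\Gamma_{1/L}(F)\leq\E W+3+4\sqrt K$.
\end{proof}

\section{Hitting probabilities of invariant fields}
\label{invariant}

Assume \ref{C}. Let $dt$ be the invariant probability measure on $M$, which has full support, and let $\xi\sim N(0,I_K)$. For $\beta\geq1$ put
$$h_\beta(v)=\frac1\beta\log\int_Me^{\beta\ip v{y(t)}}\,dt,\qquad\Lambda_\beta(v)=\log\E\,e^{h_\beta(v)}.$$
These functions are smooth and convex, and they vanish at the origin. As $\beta\to\infty$, $h_\beta$ increases to $h(v)=\max_t\ip v{y(t)}$. By Dini's theorem, $\E h_\beta\to\E h$ and $\Lambda_\beta\to\Lambda$ locally uniformly. Also $\Lambda_\beta(v)\geq\Lambda_1(v)=|v|^2/2$.

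Fix $v$ and $\beta$. Given $y$, draw $\tau\in M$ from the density
$$w(t)=\exp\big(\beta\ip v{y(t)}-\beta h_\beta(v)\big).$$
Let $\PP_v$ be the joint law of $(y,\tau)$, and define $\QQ_v$ by $d\QQ_v=e^{h_\beta(v)-\Lambda_\beta(v)}\,d\PP_v$. Invariance removes the conditioning on $\tau$ that was needed in Lemma \ref{selection}.

\begin{lemma}
\label{gibbs}
Under $\PP_v$ and under $\QQ_v$, the law of $y(\tau)$ belongs to $\calC(I_K)$. Its mean is $\nabla\E h_\beta(v)$ under $\PP_v$ and $\nabla\Lambda_\beta(v)$ under $\QQ_v$. For every convex $\phi$,
\begin{align}
\E\,\phi\big(\nabla h_\beta(v)-\nabla\E h_\beta(v)\big)&\leq\E\,\phi(\xi),\label{eq:gradP}\\
\E\Big[e^{h_\beta(v)-\Lambda_\beta(v)}\,\phi\big(\nabla h_\beta(v)-\nabla\Lambda_\beta(v)\big)\Big]&\leq\E\,\phi(\xi).\label{eq:gradQ}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=0$ for $\PP_v$ and $\theta=1$ for $\QQ_v$. Given $\tau=t$, the law of $y$ has density proportional to
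$$\exp\big(\beta\ip v{y(t)}-(\beta-\theta)h_\beta(v)\big).$$
As a function of $y$, $h_\beta(v)$ is convex and Lipschitz, and $\beta\geq\theta$. By Lemma \ref{prekopa}, the conditional law of $y(t)$ is in $\calC(I_K)$. Replacing $y$ by $y\circ g$ changes neither $h_\beta(v)$ nor the law of the field. By transitivity this conditional law does not depend on $t$, so it is the law of $y(\tau)$.

Under both measures $\E[y(\tau)\mid y]=\nabla h_\beta(v)$, which identifies the means. The two inequalities follow from the conditional Jensen inequality and \eqref{eq:harge}.
\end{proof}

We obtain the lower bound in Theorem \ref{kinematic} by choosing $v$ so that this mean is the target.

\begin{lemma}
\label{ball}
For $z\in\real^K$ and $0<s\leq1$,
$$\PP\Big(\min_t|y(t)-z|\leq2s\sqrt K\Big)\geq\tfrac19\,s^{2K}e^{-\calI(z)}.$$
\end{lemma}

\begin{proof}
Since $\Lambda_\beta(v)\geq|v|^2/2$, the function $\ip vz-\Lambda_\beta(v)$ attains its maximum $\calI_\beta(z)$ at a point $v$ with $|v|\leq2|z|$. At this point $\nabla\Lambda_\beta(v)=z$. Local uniform convergence gives $\calI_\beta(z)\to\calI(z)$. Consider the event
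$$A=\big\{|y(\tau)-z|\leq2s\sqrt K,\quad\ip v{y(\tau)-z}\leq0,\quad w(\tau)\geq e^{-\sqrt\beta}\big\}.$$
Given $y$, the third condition fails with probability at most $e^{-\sqrt\beta}$. Lemma \ref{gibbs} and \eqref{eq:smallball} thus give $\QQ_v(A)\geq s^{2K}/9-e^{-\sqrt\beta}$. On $A$,
$$h_\beta(v)=\ip v{y(\tau)}-\beta^{-1}\log w(\tau)\leq\ip vz+\beta^{-1/2}.$$
Hence
$$\PP_v(A)=\int_Ae^{\Lambda_\beta(v)-h_\beta(v)}\,d\QQ_v\geq e^{-\calI_\beta(z)-\beta^{-1/2}}\Big(\frac{s^{2K}}9-e^{-\sqrt\beta}\Big).$$
Under $\PP_v$ the field has its original law, and on $A$ it comes within $2s\sqrt K$ of $z$. Let $\beta\to\infty$.
\end{proof}

The upper bound requires control of all directions $v$ at once. A union bound over a net would involve the size of $y(M)$. Inequality \eqref{eq:gradQ} allows us to use a Sobolev inequality instead.

\begin{lemma}
\emph{Maximal inequality:}
\label{maximal}
For $0<s\leq1$ and $\delta=36s\sqrt K$,
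$$\E\sup_{v\in\real^K}\exp\big(h(v)-\Lambda(v)-\delta|v|\big)\leq3s^{-2K}.$$
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to prove the bound for $G=\exp(h_\beta-\Lambda_\beta)$ in place of $\exp(h-\Lambda)$. Put $U=G^{1/(2K)}$, so that $U(0)=1$. We have $\E|\xi|^{2K}=\prod_{i=0}^{K-1}(K+2i)\leq(2K)^K$. By \eqref{eq:gradQ}, for every $v$,
\begin{equation}
\label{eq:sobolev}
\E|\nabla U(v)|^{2K}=(2K)^{-2K}\,\E\Big[G(v)\,|\nabla h_\beta(v)-\nabla\Lambda_\beta(v)|^{2K}\Big]\leq(2K)^{-K}.
\end{equation}

We now use Morrey's inequality, keeping track of the constant. Let $B_r$ be the ball of radius $r$ in $\real^K$. Let $\bar U$ and $N_r^{2K}$ be the averages over $B_r$ of $U$ and $|\nabla U|^{2K}$. For $v\in B_r$ and $0<a\leq1$, the ball $(1-a)v+aB_r$ occupies a fraction $a^K$ of $B_r$. By H\"older's inequality, the average of $|\nabla U|$ over it is at most $a^{-1/2}N_r$. Integrating along the segments from $v$ to the points of $B_r$ gives
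$$|U(v)-\bar U|\leq(r+|v|)\int_0^1a^{-1/2}N_r\,da=2(r+|v|)N_r.$$
Using this at $v$ and at $0$, we get $\sup_{B_r}U\leq1+6rN_r$. By \eqref{eq:sobolev} and Minkowski's inequality,
$$\E\sup_{B_r}G\leq\Big(1+\frac{6r}{\sqrt{2K}}\Big)^{2K}.$$

Take $r_j=2^j/\delta$ for $j\geq0$. As $1+x/s\leq e^x/s$ for $x\geq0$,
$$\E\sup_{B_{r_j}}G\leq s^{-2K}\exp\Big(\frac{2^j}{3\sqrt2}\Big)\leq s^{-2K}\exp(2^{j-2}).$$
For $j\geq1$ we have $\delta|v|\geq2^{j-1}$ outside $B_{r_{j-1}}$. Summing over the shells,
$$\E\sup_vG(v)e^{-\delta|v|}\leq s^{-2K}\Big(e^{1/4}+\sum_{j\geq1}\exp(-2^{j-2})\Big)\leq3s^{-2K}.$$
\end{proof}

This completes the proof of Theorem \ref{kinematic}. Theorem \ref{range} is proved along the same lines, with $\PP_v$ in place of $\QQ_v$.

\begin{proof}[Proof of Theorem \ref{range}]
Fix $z\in Z$ and $\eta>0$. Since $\E h(v)\geq\ip vz$ for all $v$, for large $\beta$ the function
$$v\mapsto\E h_\beta(v)-\ip vz+\eta|v|^2$$
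is positive on the unit sphere. It vanishes at the origin, so it has a critical point $v$ inside the unit ball. There $|\nabla\E h_\beta(v)-z|\leq2\eta$. By Lemma \ref{gibbs} and \eqref{eq:harge}, under $\PP_v$,
$$\E\min_t\|y(t)-z\|\leq\E\|y(\tau)-z\|\leq\omega+\|\nabla\E h_\beta(v)-z\|.$$
Letting $\eta\to0$ proves the first part of \eqref{eq:range}.

For the second part put $X_\beta=h_\beta-\E h_\beta$ and $X=h-\E h$. For $a\in\real$, Jensen's inequality and \eqref{eq:gradP} give
$$\E\,e^{a(X_\beta(v)-X_\beta(v'))}\leq\int_0^1\E\,e^{a\ip{v-v'}{\nabla X_\beta(v'+r(v-v'))}}\,dr\leq e^{a^2|v-v'|^2/2}.$$
The same bound holds for $X$ by Fatou's lemma. Talagrand's comparison theorem \citep[Theorem 2.10.11]{Tal21} states that a process with such increments satisfies
$$\E\sup_{v,v'\in T}|X(v)-X(v')|\leq L\,\E\sup_{v\in T}\ip v\xi.$$
Take for $T$ the unit ball of the norm dual to $\|\cdot\|$. The right side is $L\omega$. As $X(0)=0$, the left side is at least $\E\sup_T|X|$, which equals $\E\,d_H(\conv y(M),Z)$.

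The bounds on $\E\sup_tF(y(t))$ follow from the first part of \eqref{eq:range}, applied at a maximizer of $F$ on $Z$, and from the second part.
\end{proof}

\section{An application}
\label{application}

In the cosmological example of \cite{PTV}, $y_1$ and $y_2$ are independent isotropic fields on $S^2$ with angular power spectra $C_{1,\ell}$ and $C_{2,\ell}$. Then $\ip vy$ is the real valued isotropic field with spectrum $v_1^2C_{1,\ell}+v_2^2C_{2,\ell}$. The maxima of these fields determine $\calI$. Through \eqref{eq:levels} they control every Lipschitz statistic of $(y_1,y_2)$, with constants that do not change with the angular resolution.

On spheres of high dimension the range can be computed. Let $M$ be the unit sphere of $\real^n$, and let $y_1,\dots,y_K$ be independent, with
$$\E\,y_k(t)y_k(t')=C_k(\ip t{t'}).$$
Here each $C_k$ is a fixed polynomial with nonnegative coefficients, $C_k(0)=0$ and $C_k(1)=1$. The second spectral moments in \eqref{eq:gkf} are $\lambda_k=C_k'(1)$.

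We need the corresponding result for one field. Let $C\neq0$ be a polynomial with nonnegative coefficients and $C(0)=0$, and let $X$ have covariance $C(\ip t{t'})$. By \citet[Theorem 1]{CS}, $n^{-1/2}\E\max X$ converges to
$$\calP(C)=\min_{b,A}\frac12\left(C'(1)\,b-\int_0^1C''(r)A(r)\,dr+\int_0^1\frac{dr}{b-A(r)}\right).$$
The minimum is over $A(r)=\int_0^r\alpha$, with $\alpha$ nonnegative and nondecreasing, and over $b>A(1)$. Their statement has a deterministic linear term in place of the linear part of $C$. The two forms are equivalent by rotation invariance, because a standard normal vector in $\real^n$ has norm $\sqrt n+O(1)$ in $L^1$. The choice $\alpha=0$, the uniqueness of their minimizer and their Proposition 1 give
\begin{equation}
\label{eq:RS}
\calP(C)\leq\sqrt{C'(1)},\quad\text{with equality if and only if }C''(1)\leq C'(1).
\end{equation}

\begin{thm}
\label{spheres}
As $n\to\infty$, the set $n^{-1/2}y(M)$ converges in probability, in Hausdorff distance, to the convex body $Z_\infty$ with support function $v\mapsto\calP(\sum_kv_k^2C_k)$. For every continuous $F$,
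$$\sup_tF\big(n^{-1/2}y(t)\big)\to\max_{Z_\infty}F\quad\text{in probability.}$$
Moreover $Z_\infty\subset B_D$, with equality if and only if $C_k''(1)\leq C_k'(1)$ for every $k$.
\end{thm}

\begin{proof}
The field $\ip vy$ has covariance function $C_v=\sum_kv_k^2C_k$. Hence the support function of $n^{-1/2}Z$ converges pointwise to $\calP(C_v)$, and so $n^{-1/2}Z\to Z_\infty$ in Hausdorff distance. Fix $\ep>0$. By the second part of \eqref{eq:range}, $n^{-1/2}y(M)\subset\tube(Z_\infty,\ep)$ with probability tending to one. By the first part, with probability tending to one $n^{-1/2}y(M)$ comes within $\ep$ of each point of a fixed finite $\ep$-net of $Z_\infty$. This proves the convergence of the sets, and with it that of the suprema.

The support function of $B_D$ is $(v^TDv)^{1/2}=C_v'(1)^{1/2}$. The last claim follows from \eqref{eq:RS}, because $C_v''(1)\leq C_v'(1)$ holds for all $v$ exactly when it holds for the coordinate vectors.
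\end{proof}

When $C_k''(1)\leq C_k'(1)$ for all $k$, the ellipsoid from which the tubes in \eqref{eq:gkf} are built is therefore the limiting range of the field. In that case, for example,
$$n^{-1/2}\sup_t\min_ky_k(t)\to\Big(\sum_k\lambda_k^{-1}\Big)^{-1/2}\quad\text{in probability.}$$

\section{Discussion}

Three questions are left open by these results.
\begin{itemize}
\item Our estimates are uniform over fields and levels, but they do not give exact asymptotics for a fixed smooth field as $u\to\infty$. In particular they do not bound the error of the Euler characteristic approximation, which is the question posed by \cite{PTV}. It would be useful to know, in terms of $\calI$, above which level \eqref{eq:gkf} becomes accurate.
\item The first bound in \eqref{eq:range} concerns one point $z$ at a time. With concentration and a union bound it gives $\E\,d_H(y(M),Z)\leq L\sqrt{K\log(2+\diam Z)}$ in the Euclidean norm. We do not know whether the logarithm is needed.
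\item An error of order one cannot be avoided in general. Is the gap in \eqref{eq:minimax} small for an invariant field when $Z$ is large and its boundary has large radii of curvature? A sufficiently fast rate would transfer limit laws for Gaussian maxima to conjunctions.
\end{itemize}

\end{document}
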